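\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[mathscr]{euscript}

\newcommand{\sF}{\mathscr F}
\newcommand{\sE}{\mathscr E}
\newcommand{\sL}{\mathscr L}
\newcommand{\sO}{\mathscr O}
\newcommand{\sV}{\mathscr V}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tan}{\underline{\operatorname{Aut}}^{\otimes}(\omega)}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\length}{length}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{void}[subsubsection]{}
\numberwithin{equation}{section}

\title{Linearity and Tannakian reconstruction of flat group schemes}
\author{Claude}
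\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth closed subgroup scheme of $\GL_n$ with connected fibers, over a normal affine fourfold, for which Tannakian reconstruction fails. When the base is smooth over a Noetherian ring of dimension at most one, we prove that linearity, Tannakian reconstruction, and the resolution property are equivalent for all flat affine group schemes of finite type.
\end{abstract}

\maketitle

\section{Introduction}

This note asks whether the criteria for Tannakian reconstruction of a reductive group scheme remain valid without reductivity.

Let $S=\Spec(R)$ and let $G\to S$ be a flat affine group scheme of finite presentation. By a \emph{$G$-module} we mean an $\sO_G$-comodule. We call it a \emph{representation} if it is finite projective over $R$, and we write $\omega$ for the forgetful functor on representations. Consider three conditions:
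\begin{enumerate}
\item the \emph{strong resolution property}: every $G$-module is a quotient of a direct sum of representations;
\item \emph{Tannakian reconstruction}: the map $G\to\Tan$ is an isomorphism;
\item \emph{linearity}: $G$ is a closed subgroup scheme of some $\GL_{n,S}$.
\end{enumerate}

One always has (1) $\Rightarrow$ (2) $\Rightarrow$ (3), by \cite[Corollary 7.5.2]{Sc} and \cite[\S2.1]{Zh}. The main theorem of Zhao \cite{Zh} states that the three conditions are equivalent for reductive $G$, where they amount to the isotriviality of the radical by Gille's theorem \cite{Gi}. The natural general statement would be that they are equivalent for every $G$.

\subsection{Summary of results}

\begin{void}
We show that the general statement is false. Over any field, Theorem \ref{thm-example} produces a normal affine toric fourfold $S$ and two \emph{linear} group schemes over $S$ that fail Tannakian reconstruction. One is an open subgroup of the constant group $(\mathbb Z/2)^2$. The other is smooth and commutative with connected fibers.

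The Tannaka group scheme of the first example is not flat over $S$ (Corollary \ref{cor-nonflat}). This gives a negative answer to Sch\"appi's question \cite[\S1.3]{Sc} of whether the flatness of $G$ implies that of the functor $\omega$.
\end{void}

\begin{void}
On the other hand, reductivity can be dropped over many bases. Theorem \ref{thm-criterion} proves that (1), (2), (3) are equivalent for \emph{every} $G$ when $R$ is a filtered colimit of smooth algebras over a Noetherian ring $A$ of dimension $\le1$.

The ring $A$ may be singular, non-reduced, or of mixed characteristic. Thus the theorem covers all Noetherian rings of dimension $\le1$ and all smooth $\mathbb Z$-algebras. By Popescu's theorem it also covers regular rings containing a field, so the fourfold above has to be singular.
\end{void}

\begin{void}
Condition (1) holds over Dedekind domains by Serre \cite{Se}. Thomason \cite{Th} proves it for smooth groups with connected fibers over regular rings of dimension two, and for linear reductive groups over Noetherian rings. In the reductive case, the proof in \cite{Zh} rests on the affineness of $\GL_{n,S}/G$; for general $G$ this quotient is only an algebraic space. Totaro \cite{To} and Gross \cite{Gr} show that (1) holds exactly when $BG$ is the quotient of a quasi-affine scheme by some $\GL_n$.

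The failures of (1) and (2) found in \cite{Gi} and \cite{Zh} are all caused by a failure of linearity. Raynaud \cite[X]{Ra} uses \'etale subgroups to produce quotients which are not schemes. His examples concern one embedding of the group, whereas we have to control all of its representations.
\end{void}

\begin{void}
We do not decide whether (2) implies (1) over every ring. Nor do we decide whether (3) implies (2) over all Noetherian rings of dimension two or three, or over ramified regular rings.
\end{void}

\begin{void}
Section \ref{sect-example} constructs the examples (Theorem \ref{thm-example}). Section \ref{sect-criterion} proves the equivalence (Theorem \ref{thm-criterion}). The two sections are independent.
\end{void}

\section{Failure of reconstruction}\label{sect-example}

Let $k$ be a field. This section is devoted to the following statement.

\begin{thm}\label{thm-example}
There exist a normal affine toric $k$-variety $S$ of dimension $4$ and linear $S$-group schemes $G\subset G'$ such that:
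\begin{enumerate}[(a)]
\item $G$ is an open subgroup scheme of $(\mathbb Z/2)^2_S$;
\item $G'$ is smooth and commutative with connected fibers;
\item neither $G$ nor $G'$ satisfies Tannakian reconstruction.
\end{enumerate}
\end{thm}

We construct $G$ in \S\ref{sect-construction}. In \S\ref{sect-pairing}--\ref{sect-inequalities} we attach numbers to each representation of $G$ and prove a cycle of inequalities among them, which must therefore be equalities. In \S\ref{sect-tannaka} these equalities yield a point of $\Tan$ outside $G$. The group $G'$ is treated in \S\ref{sect-connected}.

\subsection{The group scheme}\label{sect-construction}

\begin{void}
Let $T=\mathbb G_{m,k}^4$. Denote by $\xi_1,\dots,\xi_4$ the coordinates on its cocharacter lattice $\mathbb Z^4$, and by $\chi^m$ the character attached to an integral linear form $m$. For a cone $\tau\subset\mathbb Q^4$, let $R_\tau\subset\sO(T)$ be the span of the $\chi^m$ with $m\ge0$ on $\tau$.

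Indices $i,j\in\{1,2,3\}$ are read modulo $3$. Consider the lines:
$$
\ell_1(t)=(t,-1,1,1),\qquad \ell_2(t)=(1,t,-1,1),\qquad \ell_3(t)=(-1,1,t,1).
$$
A cyclic permutation of the first three coordinates carries $\ell_i$ to $\ell_{i+1}$, and:
\begin{equation}\label{eq-transversal}
\ell_{i-1}(3)+\ell_{i+1}(-3)=2\ell_i(0).
\end{equation}
Let $\tau_i$ be the cone spanned by $\ell_{i+1}(9)$ and $\ell_{i-1}(-9)$. Put:
$$
\sigma_i=\tau_{i-1}+\tau_{i+1},\qquad \sigma=\tau_1+\tau_2+\tau_3,\qquad R=R_\sigma,\qquad S=\Spec(R).
$$
Then $\ell_i(t)\in\sigma_i$ for $|t|\le9$. (The configuration is modeled on Sch\"onhardt's twisted prism.) The cone $\sigma$ is strictly convex, so $S$ is a normal toric fourfold with open torus $T$.
\end{void}

\begin{void}
We record the values of three linear forms on the generators of $\tau_1$, $\tau_2$, $\tau_3$:
$$
\begin{array}{l|cc|cc|cc}
 &\ell_2(9)&\ell_3(-9)&\ell_3(9)&\ell_1(-9)&\ell_1(9)&\ell_2(-9)\\ \hline
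m=10\xi_4-\xi_2+\xi_3&0&0&18&12&12&18\\
m'=\xi_2+\xi_3-8\xi_1&0&0&18&72&-72&-18\\
w=2\xi_1-\xi_3-3\xi_4&0&4&-14&-22&14&0
\end{array}
$$
Let $f_1=\chi^m$, and define $f_2,f_3$ by cyclic symmetry. By the first row, $U_i:=\Spec(R_{\tau_i})$ is the open subscheme $f_i\ne0$ of $S$, and $U_i\cap U_j=T$ for $i\ne j$.

The second row gives $R_{\tau_1}=R_{\sigma_3}[\chi^{-m'}]$ and $\chi^{-m'}\in R_{\sigma_2}$. By symmetry:
\begin{equation}\label{eq-generation}
R_{\tau_i}\text{ is generated by its subrings }R_{\sigma_{i-1}}\text{ and }R_{\sigma_{i+1}}.
\end{equation}
The third row gives $\chi^w\in R_{\sigma_2}$.
\end{void}

\begin{void}
Write $\Gamma=(\mathbb Z/2)^2=\{0,\gamma_1,\gamma_2,\gamma_3\}$ and define:
$$
G:=(S\times\{0\})\sqcup\bigsqcup_i(U_i\times\{\gamma_i\})\subset\Gamma_S.
$$
This is an affine open subscheme. It is a subgroup because $U_{i-1}\cap U_{i+1}\subset U_i$.

Each $p\in R_{\sigma_j}$ is regular on $U_{j-1}$ and $U_{j+1}$. It therefore defines a representation $V_{j,p}$ of $G$ on $R^2$, in which $\gamma_j$ acts trivially and $\gamma_{j-1},\gamma_{j+1}$ both act by the involution:
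$$
\rho_p=\begin{pmatrix}-1&p\\0&1\end{pmatrix}.
$$
\end{void}

\begin{lem}\label{lem-linear}
A finite direct sum of representations $V_{j,p}$ defines a closed immersion $G\to\GL_{n,S}$.
\end{lem}
\begin{proof}
For each $j$, let $p$ run through a finite set of generators of the $k$-algebra $R_{\sigma_j}$ which contains $1$. By \eqref{eq-generation}, each of the four components of $G$ maps to $\GL_{n,S}$ by a closed immersion. Their images are disjoint, because $\bigoplus_jV_{j,1}$ comes from a faithful representation of $\Gamma$ over $k$.
\end{proof}

\subsection{An invariant of involutions}\label{sect-pairing}

\begin{void}\label{void-pairing}
Let $K$ be a field and $r\ge1$. Let $Z$ be either the projective plane containing $\mathbb A^2=\Spec K[u,v]$ or its blow-up at the origin. Its \emph{boundary curves} are the components of the complement of the torus $Z^\circ=\Spec K[u^{\pm1},v^{\pm1}]$.

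A \emph{lattice} along a boundary curve $C$ is a free $\sO_{Z,C}$-submodule of rank $r$ of $K(u,v)^r$. A choice of lattices along all boundary curves extends $\sO^r_{Z^\circ}$ to a reflexive coherent sheaf on $Z$, which is a vector bundle since $Z$ is a regular surface.

Take distinct boundary curves $C,C'$ and fix lattices along the others. Let $\sF(P,Q)$ be the bundle with lattices $P$ along $C$ and $Q$ along $C'$, and let $\chi(P,Q)$ be its Euler characteristic. Define:
$$
\langle P,P';Q,Q'\rangle:=\chi(P,Q)-\chi(P',Q)-\chi(P,Q')+\chi(P',Q').
$$
This pairing is additive in each pair: the values at $(P,P')$ and $(P',P'')$ add up to the value at $(P,P'')$. When $P'\subset P$ and $Q'\subset Q$, the subsheaves $\sF(P',Q)$ and $\sF(P,Q')$ intersect in $\sF(P',Q')$, so:
\begin{equation}\label{eq-nested}
\langle P,P';Q,Q'\rangle=\length\bigl(\sF(P,Q)/(\sF(P',Q)+\sF(P,Q'))\bigr).
\end{equation}
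The sheaf on the right is supported on $C\cap C'$.

Any two lattices have a common sublattice, so additivity and \eqref{eq-nested} give the following properties. The pairing does not depend on the lattices along the other curves. It is invariant under the simultaneous action of $\GL_r(\sO(Z^\circ))$. It vanishes if $C\cap C'=\emptyset$, and otherwise it can be computed in the toric chart with axes $C,C'$.
\end{void}

\begin{void}
From now on, $C$ and $C'$ are the axes $u=0$ and $v=0$, or their strict transforms. We use the same symbol for a matrix and for the lattices spanned by its columns. For $h\in\GL_r(\sO(Z^\circ))$ with $h^2=1$, put:
$$
\delta(h):=-\langle1,h;1,h\rangle\in\mathbb Z.
$$
\end{void}

\begin{lem}\label{lem-length}
Let $V=K[u,v]^r$ and suppose that $V':=u^mv^nhV$ is contained in $V$. Then the module $V/(V\cap V'[1/u]+V\cap V'[1/v])$ has length $rmn-\delta(h)$.
\end{lem}
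\begin{proof}
We first claim that $\langle P,u^mP;Q,gQ\rangle=m\operatorname{ord}_{C'}(\det g)$ for $g\in\GL_r(K(u,v))$. By additivity, we may assume $m=1$ and $gQ\subset Q$. Then \eqref{eq-nested} is the length of the cokernel of $\sF(P,gQ)|_C\to\sF(P,Q)|_C$. The determinant of this map vanishes at the origin to order $\operatorname{ord}_{C'}(\det g)$, proving the claim. The same holds with the axes exchanged.

By \eqref{eq-nested} and additivity, the length in the statement is:
$$
\langle1,u^mh;1,v^nh\rangle=\langle1,h;1,h\rangle+\langle1,h;h,v^nh\rangle+\langle h,u^mh;1,v^nh\rangle.
$$
Since $\det h=\pm1$, the three terms are $-\delta(h)$, $0$ and $rmn$.
\end{proof}

\subsection{A cycle of inequalities}\label{sect-inequalities}

\begin{void}
Fix a representation of $G$ on $R^r$. Over $T$, it gives commuting involutions $g_\alpha\in\GL_r(\sO(T))$ for $\alpha\in\Gamma$, and $g_{\gamma_i}$ belongs to $\GL_r(R_{\tau_i})$.

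Let $K=k(T)$ and let $\eta\in T(K)$ be the generic point. Two cocharacters $x,z\in\mathbb Z^4$ define a morphism:
$$
\iota_{x,z}:Z^\circ\to T,\qquad(u,v)\mapsto\eta\,x(u)\,z(v).
$$
We put $\delta_\alpha(x,z):=\delta(g_\alpha\circ\iota_{x,z})$. This number is symmetric in $x$ and $z$.
\end{void}

\begin{lem}\label{lem-concave}
For $x,x',z\in\mathbb Z^4$ and an integer $c\ge0$, we have:
$$
\delta_\alpha(cx,z)=c\,\delta_\alpha(x,z),\qquad \delta_\alpha(x+x',z)\ge\delta_\alpha(x,z)+\delta_\alpha(x',z).
$$
\end{lem}
\begin{proof}
For $c=0$, the two lattices along $C$ coincide. For $c>0$, the equality follows from Lemma \ref{lem-length} by flat base change along $u\mapsto u^c$.

For the inequality, let $V=K[\epsilon,u,v]^r$, $a=u(u-\epsilon)$, and:
$$
h=g_\alpha\bigl(\eta\,x(u)\,x'(u-\epsilon)\,z(v)\bigr).
$$
Take $n\gg0$, so that $V':=(av)^nhV\subset V$. Put $F_1=V\cap V'[1/a]$ and $F_2=V\cap V'[1/v]$. Then $F_1\cap F_2=V'$, so the complex:
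\begin{equation}\label{eq-complex}
V'\to F_1\oplus F_2\to V
\end{equation}
is a $K[\epsilon]$-flat resolution of $M:=V/(F_1+F_2)$. The module $M$ is killed by powers of $a$ and of $v$, hence is finite over $K[\epsilon]$.

Over $K(\epsilon)$, it is supported at the points $(0,0)$ and $(\epsilon,0)$. Translation by $x'(u-\epsilon)$ is an automorphism of $T\times\Spec k[\epsilon,u,v,(u-\epsilon)^{-1}]$ preserving the locus $u=v=0$. It induces an automorphism of the local ring $K(\epsilon)[u,v]_{(u,v)}$ which fixes $u,v$ and carries $g_\alpha\circ\iota_{x,z}$ to $h$. By Lemma \ref{lem-length}, the length at $(0,0)$ is therefore $rn^2-\delta_\alpha(x,z)$. Arguing likewise at $(\epsilon,0)$, we find:
$$
\operatorname{rank}_{K[\epsilon]}M=2rn^2-\delta_\alpha(x,z)-\delta_\alpha(x',z).
$$
This rank is the Euler characteristic of the reduction of \eqref{eq-complex} modulo $\epsilon$.

The reduction $\bar V'\to\bar V$ of $V'\to V$ is injective, with image $u^{2n}v^n(g_\alpha\circ\iota_{x+x',z})\bar V$. Hence $V/V'$ has no $\epsilon$-torsion. The same holds for $V/F_i$, which embeds in a localization of $V/V'$. Thus the reduction of \eqref{eq-complex} is a subcomplex of:
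$$
\bar V'\to(\bar V\cap\bar V'[1/u])\oplus(\bar V\cap\bar V'[1/v])\to\bar V.
$$
The quotient is concentrated in the middle term. It vanishes after inverting $u$ or $v$, so it has finite length. Consequently the Euler characteristic of the last complex is at most the rank of $M$. By Lemma \ref{lem-length}, this Euler characteristic is $2rn^2-\delta_\alpha(x+x',z)$.
\end{proof}

We extend $\delta_\alpha$ to $\mathbb Q^4\times\mathbb Q^4$ by homogeneity. It is concave in each variable.

\begin{lem}\label{lem-positive}
The function $\delta_{\gamma_i}$ is non-negative on $\sigma_{i-1}\times\sigma_{i+1}$.
\end{lem}
\begin{proof}
We have $\sigma_{i-1}=\tau_i+\tau_{i+1}$ and $\sigma_{i+1}=\tau_i+\tau_{i-1}$. By Lemma \ref{lem-concave}, it suffices to prove that $\delta_{\gamma_i}(x,z)=0$ for integral $x\in\tau_i\cup\tau_{i+1}$ and $z\in\tau_i\cup\tau_{i-1}$.

Write $h_j=g_{\gamma_j}\circ\iota_{x,z}$. It preserves the lattice $1$ along $C$ if $x\in\tau_j$, and along $C'$ if $z\in\tau_j$. This settles the cases where $x$ or $z$ lies in $\tau_i$.

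Suppose that $x\in\tau_{i+1}$ and $z\in\tau_{i-1}$. Along $C$, the matrix $h_{i+1}$ preserves both lattices $1$ and $h_i$, since it commutes with $h_i$. Along $C'$ it exchanges them, since $h_i=h_{i+1}h_{i-1}$. By invariance, $\langle1,h_i;1,h_i\rangle$ equals its own negative.
\end{proof}

\begin{lem}\label{lem-blowup}
Let $x,z\in\mathbb Z^4$, $y=x+z$, and $h_\alpha=g_\alpha\circ\iota_{x,z}$. For $\alpha,\beta,\gamma\in\Gamma$, we have:
\begin{equation}\label{eq-blowup}
\delta_{\alpha+\gamma}(x,z)\ge\delta_{\alpha+\beta}(x,y)+\delta_{\beta+\gamma}(y,z).
\end{equation}
Suppose that equality holds. Then the bundle on $\mathbb A^2$ with lattices $h_\alpha$ along $C$ and $h_\gamma$ along $C'$, pulled back to the blow-up of the origin, has the lattice $h_\beta$ along the exceptional curve $E$.
\end{lem}
\begin{proof}
Let $\pi:\tilde Z\to\mathbb P^2$ be the blow-up. Let $\sF$ be the bundle on $\mathbb P^2$ with lattices $h_\alpha,h_\gamma$ along $C,C'$. Let $\tilde\sF$ be the bundle on $\tilde Z$ with lattices $h_\alpha,h_\beta,h_\gamma$ along $C,E,C'$. In both cases we take the lattice $1$ at infinity. Then $\pi_*\tilde\sF\subset\sF$, and:
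$$
e(\alpha,\beta,\gamma):=\chi(\sF)-\chi(\tilde\sF)=\length(\sF/\pi_*\tilde\sF)+\length(R^1\pi_*\tilde\sF)\ge0.
$$
(This is the local Euler characteristic studied by Wahl \cite{Wa}.) The last expression is local at the origin. Hence $e$ is invariant under simultaneous translation of its arguments, and $e(0,0,0)=0$.

Consider the mixed second differences of $e$. The term $\chi(\sF)$ does not depend on $\beta$, and $C,C'$ are disjoint in $\tilde Z$. So the difference in $(\alpha,\gamma)$ is the pairing of \S\ref{void-pairing} for $(C,C')$ on $\mathbb P^2$, while those in $(\alpha,\beta)$ and $(\beta,\gamma)$ are the negatives of the pairings for $(C,E)$ and $(E,C')$. Each is independent of the remaining variable. Thus $e$ is a sum of three functions of two variables. Averaging over translations gives:
$$
e(\alpha,\beta,\gamma)=\phi_1(\alpha+\gamma)+\phi_2(\alpha+\beta)+\phi_3(\beta+\gamma)
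$$
for functions $\phi_j:\Gamma\to\mathbb Q$, which we may normalize by $\phi_j(0)=0$.

When two of the variables range over $\{0,\lambda\}$, the corresponding mixed difference of this expression is $-2\phi_j(\lambda)$. In the toric charts at $C\cap E$ and $E\cap C'$, the map $\iota_{x,z}$ becomes $\iota_{x,y}$ and $\iota_{y,z}$ respectively. Therefore:
$$
2\phi_1(\lambda)=\delta_\lambda(x,z),\qquad 2\phi_2(\lambda)=-\delta_\lambda(x,y),\qquad 2\phi_3(\lambda)=-\delta_\lambda(y,z).
$$
So the left side of \eqref{eq-blowup} exceeds the right side by $2e(\alpha,\beta,\gamma)$.

If $e(\alpha,\beta,\gamma)=0$, then $\sF=\pi_*\tilde\sF$, whence $\pi^*\sF\subset\tilde\sF$. The matrices $h_\lambda$ have determinant $\pm1$, so both bundles have determinant $\sO_{\tilde Z}\subset K(u,v)$. The inclusion is thus an equality.
\end{proof}

\begin{prop}\label{prop-equality}
Equality holds in \eqref{eq-blowup} for $x=\ell_{i-1}(3)$, $z=\ell_{i+1}(-3)$ and $(\alpha,\beta,\gamma)=(\gamma_{i+1},0,\gamma_{i-1})$.
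\end{prop}
\begin{proof}
For rational $s,t\in[-9,9]$, put $d_i(s,t)=\delta_{\gamma_i}(\ell_{i-1}(s),\ell_{i+1}(t))$. This function is non-negative and concave in each variable. Write $a_i=d_i(3,-3)$. By \eqref{eq-transversal}, symmetry and homogeneity, the inequality in question reads:
\begin{equation}\label{eq-cycle}
a_i\ge2\,d_{i+1}(0,3)+2\,d_{i-1}(-3,0).
\end{equation}
We have $0=\frac34\cdot3+\frac14\cdot(-9)$ and $3=\frac12\cdot(-3)+\frac12\cdot9$. These identities and their negatives give, by concavity and non-negativity:
$$
d_j(0,3)\ge\tfrac34d_j(3,3)\ge\tfrac38a_j,\qquad d_j(-3,0)\ge\tfrac12d_j(3,0)\ge\tfrac38a_j.
$$
Summing \eqref{eq-cycle} over $i$, we obtain $\sum a_i\ge\frac32\sum a_i$. Hence all $a_i$ vanish, and both sides of \eqref{eq-cycle} are zero.
\end{proof}

\subsection{The Tannaka group scheme}\label{sect-tannaka}

\begin{void}
Take $x=\ell_1(3)$ and $z=\ell_3(-3)$. They lie in $\sigma$, so $\iota_{x,z}$ extends to a morphism $\iota:\mathbb A^2_K\to S$. Let $s=\iota(0)\in S(K)$. As $x+z=\ell_2(9)+\ell_2(-9)$ lies in none of the faces $\tau_i$, all $f_i$ vanish at $s$. In particular, the fiber $G_s$ is trivial.
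\end{void}

\begin{prop}\label{prop-point}
Over a field extension of $K$, there is a point of $\Tan_s$ which acts non-trivially on $V_{2,\chi^w}$. In particular, $G$ does not satisfy Tannakian reconstruction.
\end{prop}
\begin{proof}
For a representation $V$, let $\sF_V$ be the vector bundle on $\mathbb A^2_K$ which agrees with $\iota^*V$ on $Z^\circ$ and has the lattices $\gamma_3(\iota^*V)$ along $C$ and $\gamma_1(\iota^*V)$ along $C'$. The functor $V\mapsto\sF_V$ is symmetric monoidal away from the origin, hence everywhere.

Let $\sO_{\tilde Z,E}$ be the local ring of the blow-up along $E$. By Proposition \ref{prop-equality} for $i=2$ and Lemma \ref{lem-blowup}, the bundles $\sF_V$ and $\iota^*V$ span the same $\sO_{\tilde Z,E}$-lattice. This was proved for $V$ free over $R$; the general case follows by adding a projective summand with trivial action.

The residue field of $\sO_{\tilde Z,E}$ is $K(\theta)$, where $\theta=u/v$. Reducing the equality of lattices gives isomorphisms:
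$$
a_V(\theta):\sF_V|_0\otimes_KK(\theta)\xrightarrow{\ \sim\ }s^*V\otimes_KK(\theta),
$$
natural in $V$ and compatible with tensor products. For a second indeterminate $\theta'$, the automorphisms $a_V(\theta')a_V(\theta)^{-1}$ therefore form a $K(\theta,\theta')$-point of $\Tan_s$.

Let $V=V_{2,p}$ with $p=\chi^w$. Then $\sF_V$ is free on the columns of $\rho_p\circ\iota$. Since $w(x)=2$ and $w(z)=-2$, we have $p\circ\iota=p(\eta)\theta^2$. Hence:
$$
a_V(\theta')a_V(\theta)^{-1}=\begin{pmatrix}1&p(\eta)(\theta'^2-\theta^2)\\0&1\end{pmatrix},
$$
which is not the identity.
\end{proof}

\begin{cor}\label{cor-nonflat}
The group scheme $\Tan$ is not flat over $S$. The functor $\omega$ is not flat, i.e.~its category of elements is not cofiltered.
\end{cor}
\begin{proof}
By \cite[\S2.1]{Zh}, the coordinate ring $\mathscr H$ of $\Tan$ is the colimit of the representations $V$ equipped with a $G$-map $\varphi:V\to\sO_G$, and $\mathscr H\to\sO_G$ is surjective since $G$ is linear. Its kernel is nonzero by Proposition \ref{prop-point}.

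An element of the kernel is represented by some $v\in V$ with $\varphi(v)=0$. Let $f=f_1f_2f_3$. For $n\gg0$, the formula $\gamma\mapsto f^n\gamma v$ defines a $G$-map $R[\Gamma]\to V$ whose composite with $\varphi$ is zero. Hence $f^nv$ vanishes in $\mathscr H$, and $\mathscr H$ has nonzero torsion.

Maps $V\to\sO_G$ correspond to elements of $V^\vee$. If $\omega$ were flat, the colimit defining $\mathscr H$ would thus be filtered, and $\mathscr H$ would be flat.
\end{proof}

\subsection{Connected fibers}\label{sect-connected}

\begin{void}
For $c\in R$, let $D_c=\Spec R[t,(1-2ct)^{-1}]$ with the group law $t+t'-2ctt'$ (cf.~\cite{WW}). It is smooth and commutative, with fibers $\mathbb G_m$ or $\mathbb G_a$. The map $t\mapsto\left(\begin{smallmatrix}1-2ct&t\\0&1\end{smallmatrix}\right)$ makes it a closed subgroup of $\GL_{2,S}$.

The formula $t\mapsto t-ct^2$ defines a homomorphism $D_c\to D_{2c}$, as one checks over $\mathbb Z[c]$ using $(1-2ct)^2=1-4c(t-ct^2)$. It is \'etale, hence surjective. Its kernel is the open subgroup of $(\mathbb Z/2)_S$ whose non-identity component is the section $t=1/c$ over the locus $c\ne0$.
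\end{void}

\begin{proof}[Proof of Theorem \ref{thm-example}]
It remains to construct $G'$. Consider the finitely many pairs $(j,p)$ used in Lemma \ref{lem-linear}, together with $(2,\chi^w)$. Let $c_i$ be a positive power of $f_i$ such that $c_ip\in f_iR$ for each of these pairs with $j\ne i$.

The kernel $N_i$ of $D_{c_i}\to D_{2c_i}$ is identified with the subgroup $G\cap\{0,\gamma_i\}_S$ of $G$. Let $G'$ be the push-out of $\prod_iD_{c_i}$ along the \'etale surjection $\prod_iN_i\to G$, formed in fppf sheaves. There is an exact sequence:
$$
1\to G\to G'\to\textstyle\prod_iD_{2c_i}\to1.
$$
As a $G$-torsor over a smooth affine $S$-scheme, $G'$ is smooth and affine. As a quotient of $\prod_iD_{c_i}$, it is commutative with connected fibers.

Each chosen $V_{j,p}$ extends to $G'$. Indeed, let $D_{c_j}$ act trivially, and let $t\in D_{c_i}$ act by $1+c_it(\rho_p-1)$ for $i\ne j$. These are commuting actions since $(\rho_p-1)^2=-2(\rho_p-1)$, and they restrict to the given actions of the $N_i$. We obtain a homomorphism $G'\to\GL_{n,S}\times\prod_iD_{2c_i}$. \'Etale locally on $\prod_iD_{2c_i}$, it is a translate of a base change of the closed immersion $G\to\GL_{n,S}$. Hence $G'$ is linear.

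By the choice of $c_i$, the fiber $G'_s$ acts trivially on $V_{2,\chi^w}$. Through restriction of representations to $G$, Proposition \ref{prop-point} gives a point over $s$ of the Tannaka group scheme of $G'$ which acts non-trivially on $V_{2,\chi^w}$. This point does not come from $G'$.
\end{proof}

\section{Criteria for reconstruction}\label{sect-criterion}

We return to an arbitrary flat affine group scheme $G$ of finite presentation over $S=\Spec(R)$.

\begin{thm}\label{thm-criterion}
Suppose that $R$ is a filtered colimit of smooth algebras over a Noetherian ring $A$ of dimension $\le1$. Then the strong resolution property, Tannakian reconstruction, and linearity are equivalent for $G$.
\end{thm}

Only (3) $\Rightarrow$ (1) needs proof. A flat, finitely presented closed subgroup of $\GL_n$ descends to a term of the colimit, and (1) is preserved by affine base change \cite[\S2.2]{Zh}. So we assume from now on that $R$ is smooth over $A$ and that $G$ is linear.

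Call a $G$-module \emph{resolvable} if it is a quotient of a direct sum of representations of $G$ defined over $R$. In \S\ref{sect-gluing} we prove the lemma which reduces the problem to modules living over Artinian $A$-algebras. In \S\ref{sect-quotients} we make $\GL_n/G$ quasi-affine in codimension one on a fiber over $A$. Jets take care of the remaining points (\S\ref{sect-jets}), and we conclude in \S\ref{sect-conclusion}.

\subsection{Gluing}\label{sect-gluing}

\begin{lem}\label{lem-gluing}
Let $f\in R$, and suppose that every $G$-module killed by a power of $f$ is resolvable. Let $F$ be a finitely generated $G$-module which receives a map from a representation with cokernel killed by a power of $f$. Then $F$ is resolvable.
\end{lem}
\begin{proof}
Choose $c$ such that $f^c$ kills the $f$-power torsion of $R$ and of $F$.

We first show that a submodule $F'$ of a representation $V$ is resolvable if it contains $f^NV$ for some $N$. Choose a representation $W$ surjecting onto $F'/f^{N+c}V$, and an $R$-linear lift $\varphi:W\to F'$. Then $g\varphi g^{-1}-\varphi=f^{N+c}\zeta(g)$ for some cochain $\zeta\in\Hom_R(W,V)\otimes\sO_G$. The coboundary of $\zeta$ is killed by $f^{N+c}$ and lies in a flat $R$-module, so it is killed by $f^c$. Thus $f^c\zeta$ is a cocycle, and:
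$$
g(v,w)=(gv+f^c\zeta(g)gw,\ gw)
$$
defines a representation on $V\oplus W$. The map $(v,w)\mapsto f^Nv+\varphi(w)$ is equivariant with image $F'$.

Now let $V\to F$ have cokernel killed by $f^N$, with $N\ge c$. The preimage of $f^NF$ in $V$ contains $f^NV$ and surjects onto $f^NF$. Hence $f^NF$ is resolvable. It is isomorphic to the quotient $\bar F$ of $F$ by its $f$-power torsion.

Choose representations $V_1,V_2$ surjecting onto $\bar F$ and $F/f^cF$. The map $F\to\bar F\oplus F/f^cF$ is injective, with cokernel killed by $f^c$. The preimage of $F$ in $V_1\oplus V_2$ is therefore resolvable, and it surjects onto $F$.
\end{proof}

\subsection{Quasi-affine quotients}\label{sect-quotients}

\begin{void}\label{void-enlarge}
We call a representation $V$ \emph{faithful} if it is free over $R$ and $G\to\GL(V)$ is a closed immersion. In this case $X_V:=\GL(V)/G$ is a smooth separated algebraic space of finite type over $S$. By descent, $G$-modules correspond to $\GL(V)$-equivariant quasi-coherent sheaves on $X_V$, and representations to equivariant vector bundles.

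Let $W$ be another representation on a free module. Put $L=\GL(V)\times\GL(W)$, so that $L/G$ is affine over $X_V$. The morphism $X_{V\oplus W}\to\GL(V\oplus W)/L$ has affine target and is fppf locally trivial with fiber $L/G$. So if $L/G$ becomes quasi-affine over an $R$-algebra, then so does $X_{V\oplus W}$ (cf.~\cite[Lemma 3.1]{To}). This applies in particular when $X_V$ becomes quasi-affine.
\end{void}

\begin{lem}\label{lem-field}
For every homomorphism from $R$ to a field $K$, there is a faithful representation $V$ over $R$ such that $(X_V)_K$ is quasi-affine.
\end{lem}
\begin{proof}
Start with any faithful $V$, and put $H=\GL(V)$ and $X=X_V$. Let $\fm$ and $\mathfrak n$ be the ideals of the unit section of $H$ and of its image in $X$. Then $W_m=\sO_H/\fm^{m+1}$ is a representation of $H$ under conjugation. Since $X$ is smooth, $E_m=\mathfrak n/\mathfrak n^{m+1}$ is a representation of $G$.

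The projection $H\to X$ carries conjugation by $G$ to translation, so multiplication defines a $G$-map $W_m\otimes E_m\to W_m$. Over $K$, its image is the image $I_m\subset(W_m)_K$ of the ideal of $G_K$.

The scheme-theoretic stabilizers of the $I_m$ in $H_K$ contain $G_K$ and decrease with $m$. Hence they equal a fixed subgroup $N$ for large $m$. The identity component $G_K^\circ$ is irreducible without embedded points, so its ideal is the intersection of the preimages of the $I_m$. Thus $N$ normalizes $G_K^\circ$. It follows that $N/G_K^\circ$ is affine, and so is its quotient $N/G_K$ by a finite group scheme.

Fix a large $m$. The morphism $X_K\to H_K/N$ is affine, and $H_K/N$ is a subscheme of a Grassmannian of $(W_m)_K$. Hence the line bundle $\sL$ on $X_K$ associated with $(\det I_m)^{-1}$ is ample.

The character $\det I_m$ is a quotient of $W_K$, where $W$ is an exterior power of $W_m\otimes E_m$. After adding a summand with trivial action, we may assume that $W$ is free. With $L$ as in \S\ref{void-enlarge}, the bundle associated with $W$ is trivial on $L/G$. So on $(L/G)_K$, the pullback of $\sL$ is ample and its inverse is globally generated. The structure sheaf is then ample, i.e.~$(L/G)_K$ is quasi-affine. By \S\ref{void-enlarge}, $V\oplus W$ has the required property.
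\end{proof}

\begin{lem}\label{lem-dvr}
Let $R\to\sO$ be a homomorphism to a discrete valuation ring with fraction field $K$. If $(X_V)_K$ is quasi-affine, then so is $X:=(X_V)_\sO$.
\end{lem}
\begin{proof}
We begin with Chevalley's construction. Let $H=\GL(V)_\sO$ and let $I\subset\sO_H$ be the ideal of $G_\sO$. Choose a finite submodule $W\subset\sO_H$, stable under right translation, which contains generators of $I$. By the flatness of $G$, the submodule $W\cap I$ is a direct summand of $W$. If a point $h$ of $H$ stabilizes it, then $\varphi(h)=(h\varphi)(1)=0$ for all $\varphi\in W\cap I$. So its stabilizer is $G_\sO$.

We obtain a finite type monomorphism from $X$ to a Grassmannian. By Zariski's main theorem, $X$ is a scheme with an ample $H$-equivariant line bundle $\sL$.

Since $X_K$ is quasi-affine, $\sL^{-1}$ has a nonzero section on it. The special fiber of $X$ is integral. After scaling, the section therefore extends to $X$ and does not vanish identically on either fiber. The base locus of $\sL^{-1}$ is $H$-stable, hence a union of fibers, hence empty. Thus $\sO_X=\sL\otimes\sL^{-1}$ is ample.
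\end{proof}

\subsection{Jets in two variables}\label{sect-jets}

\begin{void}\label{void-jets}
We write $t=(t_1,t_2)$. For an algebraic space $X$ over a ring, let $J_mX$ be the functor $C\mapsto X(C[t]/(t)^{m+1})$ on algebras over that ring, and let $JX=\lim_mJ_mX$. If $X$ is affine, then so is $JX$, and $JX(C)=X(C[[t]])$. The formation of $\pi_m:J_mX\to X$ commutes with \'etale localization on $X$.

When $X$ is smooth, $\pi_m$ is smooth and affine. Rescaling $t$ defines a grading:
$$
\pi_{m*}\sO=\textstyle\bigoplus_{j\ge0}\sE_{m,j}.
$$
In \'etale coordinates, this is a polynomial algebra on finitely many variables of positive degree. Hence each $\sE_{m,j}$ is a vector bundle.
\end{void}

\begin{prop}\label{prop-jets}
Let $X$ be a smooth separated algebraic space of finite type over a field $k$. Suppose that it has a quasi-affine open $X^\circ$ whose complement has codimension $\ge2$. Then for each $x\in X$, there are $m\ge0$ and a function $b$ on $J_mX$ whose non-vanishing locus $(J_mX)_b$ is affine and meets the fiber over $x$.
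\end{prop}

\begin{void}\label{void-setup}
We prepare the proof. As $\Gamma(X,\sO)=\Gamma(X^\circ,\sO)$, there is a morphism from $X$ to an affine $k$-scheme $Y=\Spec(B)$ of finite type which is an open immersion on $X^\circ$. Since $X$ is separated and $X^\circ$ is dense, the preimage of $X^\circ\subset Y$ is $X^\circ$. Let $\fb\subset B$ be an ideal defining $Y\setminus X^\circ$.

Choose an \'etale surjection $U=\Spec(D)\to X$. The naive cotangent complex $NL_{D/B}$ is acyclic away from the zero locus of $\fb$. After replacing $\fb$ by a power, we may therefore assume that $\fb$ kills $\Ext^1_D(NL_{D/B},M)$ for every $D$-module $M$.

Call a point of $JY$ with residue field $\kappa$ \emph{transversal} if $\fb\kappa[[t]]$ has finite colength. This means that $\kappa[[t]]/(\fb+(t)^{n+1})$ has dimension $\le n$ for some $n$, so it is an open condition. Two lifts $\Spec\kappa[[t]]\to X$ of a transversal point agree generically, hence everywhere. Thus $JX\to JY$ is universally injective over the transversal locus.

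The next statement is a form of Elkik's lemma \cite{El}.
\end{void}

\begin{lem}\label{lem-elkik}
Let $\Lambda$ be a $B$-algebra which is complete with respect to a nonzerodivisor $a$, with $a^n\in\fb\Lambda$. For $N>2n$, every $B$-algebra map $D\to\Lambda/a^N$ is congruent modulo $a^{N-n}$ to a $B$-algebra map $D\to\Lambda$.
\end{lem}
\begin{proof}
Put $I=a^N\Lambda/a^{2N}\Lambda$ and $I'=a^{N-n}\Lambda/a^{2N-2n}\Lambda$. The obstruction to lifting the given map to $\Lambda/a^{2N}$ lies in $\Ext^1_D(NL_{D/B},I)$. Its image under $I\to I'$ is the obstruction to lifting $D\to\Lambda/a^{N-n}$ to $\Lambda/a^{2N-2n}$. The map $I\to I'$ is $a^n$ times a $\Lambda$-linear map, so this image vanishes. As $2N-2n>N$, we may iterate and pass to the limit.
\end{proof}

\begin{lem}\label{lem-generize}
Let $\sV$ be a valuation ring and let $\varphi:\Spec(\sV)\to JY$ land in the transversal locus. Then every point $w$ of $W:=JU\times_{JY}\Spec(\sV)$ has a generization in the generic fiber.
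\end{lem}
\begin{proof}
The elements of $\sV$ which are nilpotent in $\sO_{W,w}$ form a prime ideal, and this prime is the image of a generization of $w$. Localize $\sV$ at it and replace $w$ by that generization. Now $w$ lies over the maximal ideal $\fm$, all of whose elements are nilpotent in $\sO_{W,w}$. We suppose that $\fm\ne0$ and derive a contradiction.

Take a Gauss extension of $\sV$ in sufficiently many variables and extend it to the algebraic closure of its fraction field. This gives a Henselian valuation ring $(\sV',\fm')$ whose residue field $\kappa$ contains that of $w$, and whose value group is the divisible hull of that of $\sV$.

The point $w$ gives a lift $\bar\psi\in U(\kappa[[t]])$ of $\varphi$. Choose $n$ with $(t)^n\subset\fb\kappa[[t]]$, and let $N=2n+1$. Since $U$ is smooth, the truncation of $\bar\psi$ lifts to a point $\psi\in U(\sV'[t]/(t_1^N,t_2^N))$. The two conditions:
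$$
\psi\text{ lifts }\varphi\text{ modulo }(t_1^N,t_2^N),\qquad(t)^n\subset\fb+(t)^{n+1}
$$
hold modulo $\fm'$ and involve finitely many coefficients. So they hold modulo some nonzero $\varpi\in\fm'$. Put $C_j=\sV'/\varpi^j$. By Nakayama's lemma, $(t)^n\subset\fb C_1[[t]]$.

Apply Lemma \ref{lem-elkik} first to $C_1[[t]]/t_2^N$ with $a=t_1$, and then to $C_1[[t]]$ with $a=t_2$. We obtain a lift $\psi_1\in U(C_1[[t]])$ of $\varphi$ with the same constant term as $\psi$.

Let $\Omega_j\subset\Spec C_j[[t]]$ be the complement of the locus $t_1=t_2=0$. It is a nilpotent thickening of $\Omega_1$, and $\varphi$ maps it into $X^\circ$, over which $U\to Y$ is \'etale. So $\psi_1|_{\Omega_1}$ extends to a lift $\Omega_j\to U$ of $\varphi$. Since $\Gamma(\Omega_j,\sO)=C_j[[t]]$ and $U$ is affine, this lift is a point $\psi_j\in U(C_j[[t]])$. This is the step which requires two variables.

The reduction of $\psi_j$ to $\kappa[[t]]$ has the same constant term as $\bar\psi$, and the same image in $X$ by \S\ref{void-setup}. As $U\to X$ is \'etale, it equals $\bar\psi$. Hence $\psi_j$ defines a $\sV$-algebra map $\sO_{W,w}\to\sV'/\varpi^j$ for every $j$. Some power of $\varpi$ is a unit multiple of an element of $\fm$, and that element is nilpotent in $\sO_{W,w}$. Thus a fixed power of $\varpi$ vanishes in every $\sV'/\varpi^j$, which is absurd.
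\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-jets}]
At a geometric point over $x$, take formal coordinates on $X$. A general plane through the origin meets $X\setminus X^\circ$ at most in the origin. (In dimension $<2$ the complement is empty, and any formal map will do.) So there is a point of $JX$ over $x$ whose image $\mathfrak q\in JY$ is transversal. Consider the quasi-compact separated morphism:
$$
P:=JX\times_{JY}\Spec(\sO_{JY,\mathfrak q})\to\Spec(\sO_{JY,\mathfrak q}).
$$
It is universally injective by \S\ref{void-setup}. By Lemma \ref{lem-generize}, generizations lift along each of its base changes. In particular it is surjective, so its base changes are bijective. Along a bijection which lifts generizations, specializations lift as well. By quasi-compactness, the morphism is thus universally closed, hence a universal homeomorphism.

A separated universal homeomorphism of algebraic spaces is representable by schemes \cite[Corollary 5.22]{Ry}, and therefore integral. So $P$ is affine.

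Finally, $P$ is the limit of the quasi-compact separated spaces $(J_mX)_b$, where $b$ ranges over the functions on $J_mY$ not vanishing at $\mathfrak q$. The transition maps are affine. When such a limit is affine, so is one of its terms \cite[07SQ]{St}.
\end{proof}

\subsection{(3) $\Rightarrow$ (1)}\label{sect-conclusion}

\begin{prop}\label{prop-artinian}
Let $A'$ be an Artinian ring equipped with a map $A\to A'$. Then every $G$-module over $R\otimes_AA'$ is resolvable.
\end{prop}
\begin{proof}
We may assume that $A'$ is local, with residue field $k$. By Lemma \ref{lem-field} and \S\ref{void-enlarge}, there is a faithful representation $V=R^n$ such that $X=X_V$ is quasi-affine over the generic points of the smooth $k$-scheme $S_k$. By Lemma \ref{lem-dvr} and spreading out, $X_k$ is quasi-affine over an open subset of $S_k$ whose complement has codimension $\ge2$. Hence Proposition \ref{prop-jets} applies to $X_k$.

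Form the jet spaces of $X$ relative to $A$. The conclusion of Proposition \ref{prop-jets} persists over $A'$. Indeed, consider a square-zero thickening of a quasi-compact separated space $J$ with ideal $\mathscr I$, and a function $b$ with $J_b$ affine. The obstruction $\partial b\in H^1(J,\mathscr I)$ to lifting $b$ is killed by a power of $b$. So $\partial(b^N)=Nb^{N-1}\partial b$ vanishes for large $N$. The non-vanishing locus of a lift of $b^N$ is a thickening of $J_b$, hence affine.

The group $\GL_{n,A}$ acts on the $A$-space $X$, so the vector bundles $\sE_{m,j}$ on $X$ are equivariant. For an equivariant quasi-coherent sheaf $\sF$ on $X_{A'}$, consider the equivariant map:
\begin{equation}\label{eq-evaluation}
\textstyle\bigoplus_{m,j}\sE_{m,j}^\vee\otimes_R\Gamma(X,\sE_{m,j}\otimes\sF)\to\sF.
\end{equation}
Let $\sF'$ be its cokernel. Since $\Gamma(J_mX,\pi_m^*\sF)=\bigoplus_j\Gamma(X,\sE_{m,j}\otimes\sF)$, all global sections of $\pi_m^*\sF$ vanish in $\pi_m^*\sF'$. These sections generate $\pi_m^*\sF$ on each affine open of the form $(J_mX_{A'})_b$. Such opens are flat over $X_{A'}$ and their images cover it. Hence $\sF'=0$.

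The group $\GL_{n,S}$ has the strong resolution property \cite[\S2.2]{Zh}. So each $\Gamma(X,\sE_{m,j}\otimes\sF)$ is a quotient of a direct sum of representations of $\GL_{n,S}$. Then \eqref{eq-evaluation} exhibits $\sF$ as a quotient of a direct sum of equivariant vector bundles on $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
Since $R$ is Noetherian, every $G$-module is the union of its finitely generated submodules \cite{Se}. It thus suffices to prove that a finitely generated $G$-module $F$ is resolvable.

Let $\Sigma\subset A$ be the complement of the union of the minimal primes. The ring $\Sigma^{-1}A$ is Artinian, so $\Sigma^{-1}F$ is resolvable by Proposition \ref{prop-artinian}. Clearing denominators, we find a map from a representation to $F$ whose cokernel is killed by some $f\in\Sigma$.

As $\dim A\le1$, the rings $A/f^N$ are Artinian. By Proposition \ref{prop-artinian} again, every $G$-module killed by a power of $f$ is resolvable. Lemma \ref{lem-gluing} now shows that $F$ is resolvable.
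\end{proof}

\begin{thebibliography}{WW}

\bibitem[El]{El} R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973).

\bibitem[Gi]{Gi} P.~Gille, \emph{When is a reductive group scheme linear?}, arXiv:2103.07305.

\bibitem[Gr]{Gr} P.~Gross, \emph{Tensor generators on schemes and stacks}, Algebr. Geom. \textbf{4} (2017); arXiv:1306.5418.

\bibitem[Ra]{Ra} M.~Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.

\bibitem[Ry]{Ry} D.~Rydh, \emph{Submersions and effective descent of \'etale morphisms}, Bull. Soc. Math. France \textbf{138} (2010).

\bibitem[Sc]{Sc} D.~Sch\"appi, \emph{The formal theory of Tannaka duality}, Ast\'erisque \textbf{357} (2013); arXiv:1112.5213.

\bibitem[Se]{Se} J.-P.~Serre, \emph{Groupes de Grothendieck des sch\'emas en groupes r\'eductifs d\'eploy\'es}, Publ. Math. IH\'ES \textbf{34} (1968).

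\bibitem[St]{St} The Stacks Project Authors, \emph{The Stacks Project}.

\bibitem[Th]{Th} R.~W.~Thomason, \emph{Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes}, Adv. Math. \textbf{65} (1987).

\bibitem[To]{To} B.~Totaro, \emph{The resolution property for schemes and stacks}, J. Reine Angew. Math. \textbf{577} (2004).

\bibitem[Wa]{Wa} J.~Wahl, \emph{Second Chern class and Riemann--Roch for vector bundles on resolutions of surface singularities}, Math. Ann. \textbf{295} (1993).

\bibitem[WW]{WW} W.~C.~Waterhouse and B.~Weisfeiler, \emph{One-dimensional affine group schemes}, J. Algebra \textbf{66} (1980).

\bibitem[Zh]{Zh} Y.~Zhao, \emph{Tannakian reconstruction of reductive group schemes}, arXiv:2107.12472.

\end{thebibliography}

\end{document}
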